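# Triple products of Maaß forms on complex, quaternionic and octonionic hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple Lie group of real rank one with root multiplicities $p$ and $q>0$, and let $\psi$ be a nonconstant Maaß form for a co-compact lattice. We determine the exact order of growth of the mean square of the Fourier coefficients of $\psi^2$. For $\mathrm{SU}(m,1)$ we obtain an asymptotic formula. For the other groups we obtain matching upper and lower bounds with constants independent of the lattice. This sharpens the triple product estimate of Krötz and Stanton for $\mathrm{SU}(2,1)$ and corrects it in all other cases with $q>0$. We also disprove their conjecture on invariant Sobolev norms.

## Introduction

The square of a Maaß form $\psi$ on a compact locally symmetric space is real analytic. Its coefficients $c_i=\langle\psi^2,\psi_i\rangle$ in an orthonormal basis of Maaß forms therefore decay exponentially in the spectral parameter $\lambda_i$. Sarnak [Sa94] estimated them by continuing $\psi$ holomorphically, and Bernstein and Reznikov [BeRe99] obtained the correct exponential rate for $\mathrm{Sl}(2,\mathbb R)$. For that group there are now sharp mean value bounds [BeRe04] and bounds over short intervals [BeRe10], [BJN23], [A+25].

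For groups of real rank one with $q>0$, the only estimate known to us is that of Krötz and Stanton [KrSt04, Th. 7.6(ii)]. It asserts that
$$S(T)=\sum_{|\lambda_i|\le T}|c_i|^2e^{\frac\pi2|\lambda_i|}$$
is $O(T(\log T)^2)$ for $q=1$ and $O(T^{2q-1})$ for $q>1$. Our main result, Theorem 7.1, is that for every such group, every co-compact lattice and every nonconstant $\psi$,
$$S(T)\asymp T^{\frac p2+2q-2}.$$
The exponent is $m-1$ for $\mathrm{SU}(m,1)$, $2l+2$ for $\mathrm{Sp}(l,1)$, and $16$ for $F_{4(-20)}$. For $\mathrm{SU}(m,1)$ we find the asymptotic constant. For the other groups we do not know whether $S(T)/T^{p/2+2q-2}$ converges. We do not treat $q=0$.

For $\mathrm{SU}(2,1)$ this removes the factor $(\log T)^2$. For $p>2$ it contradicts the published bound, whose proof fails at two points.

* The proof of [KrSt04, Prop. 5.7] integrates $r^{(p-2)/2}$ over $[0,\varepsilon]$. This gives $\varepsilon^{p/2}$ rather than $\varepsilon$.
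* The $L^\infty$ bound for the continued form $\psi_\varepsilon$ rests on an estimate for invariant Sobolev norms, [KrSt04, Th. 6.17], which we show to be false. For $q>1$, such norms cannot give an exponent below $\frac p2+3q-3$.

We therefore estimate $\|\psi_\varepsilon\|_4$ directly. For $q=1$, a differential equation and mixing suffice. For $q>1$, we prove $\|\psi_\varepsilon\|_4\asymp\|\psi_\varepsilon\|_2$ by contradiction. A counterexample, rescaled at the boundary, yields a random solution of the wave equation on a tube domain. Its fourth moments are positive definite in two different ways, and this determines them completely. The resulting moments are then shown to be impossible. The group $F_{4(-20)}$ is a borderline case and needs an extra argument.

Several ingredients are borrowed. The weights in Section 4 are a variant of Patterson's [Pa76], and the $L^4$ orthogonality in Section 5 goes back to Fefferman [Fe73]. Comparing two expansions of a fourfold product is the method of [BeRe04], [BeRe10] and of the conformal bootstrap [KMP21]. The identity in Lemma 6.1 is analogous to the null constraints of [CV21], [TWZ21]. The final inequality for $F_{4(-20)}$ is an instance of Gindikin's positivity condition for Riesz distributions [Gi75].

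## 1. Real rank one

*Notation.* Let $G$ be a connected, linear, simple Lie group of real rank one, with Cartan involution $\theta$ and $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $\mathfrak a=\mathbb RA$ with $\alpha(A)=1$, and let $\mathfrak m=\mathfrak z_{\mathfrak k}(\mathfrak a)$. We assume throughout that $q=\dim\mathfrak g^{2\alpha}>0$, and we set
$$p=\dim\mathfrak g^\alpha,\qquad \rho=\tfrac p2+q,\qquad m=\tfrac12(p+q+1),\qquad d=q-1 .$$
Then $(p,q)$ is $(2m-2,1)$ for $\mathrm{SU}(m,1)$, $(4l-4,3)$ for $\mathrm{Sp}(l,1)$, and $(8,7)$ for $F_{4(-20)}$. Here $m,l\ge2$. We write $X\cdot X'$ for the Killing form scaled so that $A\cdot A=1$. We write $\Omega$ for its Casimir element, and $(X,X')=-X\cdot\theta X'$.

Let $\Gamma$ be a co-compact lattice. Give $Y=\Gamma\backslash G$ its invariant probability measure, and let $\varrho$ be the right regular representation. Fix a nonconstant right $K$-invariant function $\psi$ with
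$$\|\psi\|_2=1,\qquad\Omega\psi=-(\rho^2+\mu^2)\psi .$$
Thus $\mu\ge0$ or $\mu\in i(0,\rho)$. The Maaß forms $\psi_i$ are parametrized by $\lambda_i$ in the same way.

*Spherical functions.* By [KrSt04, Th. 3.1] and [KrSt05], the holomorphic continuation
$$\psi_\varepsilon=\varrho\big(\exp(-i(\tfrac\pi4-\varepsilon)A)\big)\psi,\qquad 0<\varepsilon\le\tfrac\pi4,$$
is a smooth function on $Y$ depending smoothly on $\varepsilon$. Continuing the expansion $\psi^2=\sum c_i\psi_i$ gives, as in [KrSt04, (7.4)],
$$\|\psi_\varepsilon\|_2^2=\Phi_\mu(\varepsilon),\qquad \|\psi_\varepsilon\|_4^4=\sum_i|c_i|^2\Phi_{\lambda_i}(\varepsilon).\tag{1.1}$$
Here $\Phi_\lambda(\varepsilon)={}_2F_1(\frac{\rho+i\lambda}2,\frac{\rho-i\lambda}2;m;\cos^22\varepsilon)$ is the spherical function at $\exp(i(\frac\pi2-2\varepsilon)A)$. Its Taylor coefficients are nonnegative, so both norms decrease as $\varepsilon$ increases.

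Set
$$w(\lambda)=\frac1{\Gamma(\frac{\rho+i\lambda}2)\Gamma(\frac{\rho-i\lambda}2)},\qquad E_n(\lambda)=\prod_{j\ge n}\Big(1+\frac{\lambda^2}{(\rho+2j)^2}\Big)^{-1}.$$
The product formula for the gamma function gives
$$\Phi_\lambda(\varepsilon)=w(\lambda)\sum_{n\ge0}b_nE_n(\lambda)\cos^{2n}2\varepsilon,\qquad b_n=\frac{\Gamma(m)\Gamma(n+\frac\rho2)^2}{\Gamma(n+m)\,n!}\sim\Gamma(m)n^{\frac d2-1}.\tag{1.2}$$
Since $E_n(\mu)\to1$, we have as $\varepsilon\to0$
$$\Phi_\mu(\varepsilon)\sim\Gamma(m)\Gamma(\tfrac d2)w(\mu)(2\varepsilon)^{-d}\quad(d>0),\qquad \Phi_\mu''(\varepsilon)\sim2\Gamma(m)w(\mu)\varepsilon^{-2}\quad(d=0).\tag{1.3}$$

For real $\lambda$, $E_n(\lambda)$ increases with $n$. Taking logarithms shows that $E_n(t\sqrt n)\to e^{-t^2/4}$ locally uniformly in $t$. Moreover, for every $N$,
$$e^{-\lambda^2/4n}\le E_n(\lambda)\quad(n\ge1),\qquad E_n(\lambda)\le C_N\Big(1+\frac{\lambda^2}{n+1}\Big)^{-N}.\tag{1.4}$$
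For the upper bound, keep only the factors with $j<2n+N$.

*A grading of $\mathfrak g$.* Write $\mathfrak g=\mathfrak h\oplus\mathfrak o\oplus\mathfrak q$, where
$$\mathfrak h=\mathfrak m+(1-\theta)\mathfrak g^{2\alpha},\qquad\mathfrak o=\mathfrak g^\alpha+\mathfrak g^{-\alpha},\qquad\mathfrak q=\mathfrak a+(1+\theta)\mathfrak g^{2\alpha}.$$
The automorphism $\theta\circ\mathrm{Ad}\exp(\frac{i\pi}2A)$ is $1$ on $\mathfrak h$, $-1$ on $\mathfrak q$, and $iI$ on $\mathfrak o$. Here $I=\theta\circ\mathrm{ad}A$ is a complex structure on $\mathfrak o$. Hence the analytic subgroup $H$ with Lie algebra $\mathfrak h$ preserves $\mathfrak o$, $\mathfrak q$ and $I$. Let $M$ be its maximal compact subgroup, with Lie algebra $\mathfrak m$.

The space $\mathfrak q$ has signature $(1,q)$. For $W\in\mathfrak q\cap\mathfrak k$ put $B_W=-\frac14[A,W]\in\mathfrak h$. If $W$ is a unit vector, then $B_W$ acts on $\mathfrak q$ as the infinitesimal boost exchanging $A$ and $W$. So $H$ acts on $\mathfrak q$ through $\mathrm{SO}_0(1,q)$. Also $B_W$ is conjugate to $\frac12A$ under $\exp\mathbb RW$. It therefore acts symmetrically on $\mathfrak o$ with eigenvalues $\pm\frac12$, each of multiplicity $p$.

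Let $\mathfrak q^+$ be the open Lorentz cone containing $A$, and let $\mathcal C=\partial\mathfrak q^+\setminus\{0\}$. For $\xi\in\mathfrak q$ define $\omega_\xi(X,X')=\xi\cdot[X,X']$ on $\mathfrak o$. We have $\omega_A(X,IX')=-(X,X')$, so $H$-equivariance gives
$$\omega_{tA+W}(X,IX')=-\big((t-2B_W)X,X'\big).\tag{1.5}$$
For $\xi=t(A+W)\in\mathcal C$, the form $-\omega_\xi(X,IX)$ is therefore nonnegative. Its radical $V_\xi$ is the $\frac12$-eigenspace of $B_W$, and it is $I$-stable. If $\xi,\xi'\in\mathcal C$ are not proportional, then $\xi+\xi'\in\mathfrak q^+$, and so $\mathfrak o=V_\xi\oplus V_{\xi'}$.

*Interior estimates.* The function $\psi_\varepsilon$ is annihilated by $\mathrm{Ad}(\exp(-i(\frac\pi4-\varepsilon)A))\mathfrak k$. Thus, for $X\in\mathfrak g^\alpha$,
$$\mathfrak m\psi_\varepsilon=0,\quad\partial_\varepsilon\psi_\varepsilon=iA\psi_\varepsilon,\quad B_W\psi_\varepsilon=\tfrac i2\tan(2\varepsilon)W\psi_\varepsilon,\quad(X+ie^{-2i\varepsilon}\theta X)\psi_\varepsilon=0.\tag{1.6}$$

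Let $\delta_r$ act by $1,r^{1/2},r$ on $\mathfrak h,\mathfrak o,\mathfrak q$ respectively. The brackets $\delta_\varepsilon^{-1}[\delta_\varepsilon\,\cdot,\delta_\varepsilon\,\cdot]$ depend polynomially on $\varepsilon$. At $\varepsilon=0$ they define the Lie algebra of $\mathcal N\rtimes H$. Here $\mathcal N=\mathfrak o\oplus\mathfrak q$ is two-step nilpotent, $\mathfrak q$ is central, and the bracket on $\mathfrak o$ is the $\mathfrak q$-component of the original one.

Let $\mathcal P=\mathcal N\rtimes(H\times\mathbb R^+)$, with $r\in\mathbb R^+$ acting by $\delta_r$. Define
$$f_{g,\varepsilon}(X,h,r)=\psi_{r\varepsilon}\big(g\exp(\delta_\varepsilon X)h\big).$$
On any compact subset of $\mathcal P$ this is defined for small $\varepsilon$. In these coordinates the vector fields $\delta_{r\varepsilon}Z$, $Z\in\mathfrak g$, converge in $C^\infty$ to left invariant vector fields of $\mathcal P$.

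**Lemma 1.1.** *Let $Q\subset\mathcal P$ be compact and $k\ge0$. There are $C,c>0$, independent of $\Gamma$ and $\psi$, such that for small $\varepsilon$ and $j=2,4$,*
$$\int_Y\|f_{g,\varepsilon}\|_{C^k(Q)}^j\,dg\le C\|\psi_{c\varepsilon}\|_j^j .$$
*In particular, $\|(\delta_\varepsilon Z_1)\cdots(\delta_\varepsilon Z_k)\psi_\varepsilon\|_j\ll\|\psi_{c\varepsilon}\|_j$ for fixed $Z_1,\dots,Z_k\in\mathfrak g$. Also $\|\psi_\varepsilon\|_\infty\ll_\psi\varepsilon^{-N}$, with $N$ depending only on $G$.*

*Proof.* After rescaling, the system (1.6) converges to the left invariant system
$$\mathfrak mf=0,\quad(r\partial_r-iA)f=0,\quad(B_W-iW)f=0,\quad(X+iIX)f=0\quad(X\in\mathfrak o).\tag{1.7}$$
These vector fields and their conjugates span the complexified tangent space. So the systems are elliptic, uniformly for small $\varepsilon$.

Interior regularity bounds $\|f_{g,\varepsilon}\|^j_{C^k(Q)}$ by a constant times the integral of $|f_{g,\varepsilon}|^j$ over a neighborhood of $Q$. Integrate over $g$, and use the invariance of the measure and monotonicity in $\varepsilon$. The last assertion follows from the case $j=2$ and Sobolev's lemma on $Y$. ∎

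## 2. Invariant seminorms

This section is not used later. It shows why the method of [KrSt04] cannot give our upper bounds.

Let $(\pi,\mathcal H)$ be the spherical principal series with real parameter $\mu$ and unit spherical vector $v_0$. Define $v_\varepsilon$ in the same way as $\psi_\varepsilon$. Let $S_k$ be the $k$-th Sobolev norm, and let $S_k^G$ be the largest $G$-invariant seminorm below it.

**Proposition 2.1.** *For all large $k$ one has $S_k^G(v_\varepsilon)\gg\|v_\varepsilon\|^2$. Since $\|v_\varepsilon\|\to\infty$, Theorem 6.17 and Conjecture C of* [KrSt04] *are false.*

*Proof.* At a point at distance $t$ from the origin $o$ of $G/K$, the spherical function equals
$$F(\cosh^2t),\qquad F(\zeta)={}_2F_1(\tfrac{\rho+i\mu}2,\tfrac{\rho-i\mu}2;m;1-\zeta).$$
The function $F$ is bounded on $\operatorname{Re}\zeta\ge\frac12$.

For $n=\exp(X+Z)$ with $X\in\mathfrak g^\alpha$ and $Z\in\mathfrak g^{2\alpha}$, and with suitably scaled norms,
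$$\cosh^2\operatorname{dist}(o,\exp(tA)n\,o)=(\cosh t+e^t|X|^2)^2+e^{2t}|Z|^2 .$$
This has the form $ae^{2t}+\frac14e^{-2t}+\frac12+|X|^2$ with $a>0$. Its real part is at least $\frac12$ when $|\operatorname{Im}t|\le\frac\pi4$. By the Iwasawa decomposition, $\langle\pi(g)v_0,v_\varepsilon\rangle$ is therefore bounded uniformly in $g$ and $\varepsilon$.

By the Casselman–Wallach theorem [Wal92, Ch. 11], every smooth vector has the form $\pi(\varphi)v_0$ with $\varphi\in L^1(G)$. So the functionals $v\mapsto\langle\pi(g)v,v_\varepsilon\rangle$ are pointwise bounded on $\mathcal H^\infty$. By Banach–Steinhaus they are all bounded by $CS_k$ for some $C$ and $k$. Their supremum is a $G$-invariant seminorm, so it is at most $CS_k^G$. Take $v=v_\varepsilon$. ∎

## 3. $G=\mathrm{SU}(m,1)$

In this section $q=1$.

**Theorem 3.1.** *As $\varepsilon\to0$, one has $\varepsilon^4\|\Omega(\psi_\varepsilon^2)\|_2^2\to4\Gamma(m)^2w(\mu)^2$.*

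*Proof.* Let $W$ be a unit vector in $\mathfrak q\cap\mathfrak k$. Put
$$B=B_W,\qquad P_\pm=A\pm W,\qquad\tau=\tfrac12\tan2\varepsilon,\qquad\beta=\log\sin2\varepsilon .$$
Then $[B,P_\pm]=\pm P_\pm$, $\tau'=1+4\tau^2$ and $\beta'=1/\tau$. By (1.6), $(\tau\partial_\varepsilon\pm B)\psi_\varepsilon=i\tau P_\pm\psi_\varepsilon$.

The difference $\Omega-P_\pm P_\mp$ is a quadratic expression in $\mathfrak h$ and $\mathfrak o$. So Lemma 1.1 gives
$$\|P_\pm P_\mp\psi_\varepsilon\|_4\ll\varepsilon^{-1}\|\psi_{c\varepsilon}\|_4 .\tag{3.1}$$
Set $F_\pm(\varepsilon)=\varrho(\exp(\mp\beta B))\,\tau P_\pm\psi_\varepsilon$. The relations above give
$$\partial_\varepsilon F_\pm=\varrho(\exp(\mp\beta B))\,(4\tau^2P_\pm+i\tau P_\pm P_\mp)\psi_\varepsilon .$$
Hence $\|\partial_\varepsilon F_\pm\|_4\ll\|\psi_{c\varepsilon}\|_4$. We also have $2\tau\|\partial_\varepsilon\psi_\varepsilon\|_4\le\|F_+\|_4+\|F_-\|_4$.

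It follows that a bound $\|\psi_\varepsilon\|_4\ll\varepsilon^{-a}$ with $a\in\frac12+\mathbb N_0$ improves to $\|\psi_\varepsilon\|_4\ll\varepsilon^{1-a}+|\log\varepsilon|$. Starting from Lemma 1.1 and iterating, we get $\|\psi_\varepsilon\|_4\ll|\log\varepsilon|$. So $F_\pm(\varepsilon)$ converges in $L^4$ to a limit $F_\pm$.

By Leibniz' rule and Lemma 1.1,
$$\tau^2\Omega(\psi_\varepsilon^2)=2(\tau P_+\psi_\varepsilon)(\tau P_-\psi_\varepsilon)+O(\varepsilon\log^2\varepsilon)\quad\text{in }L^2 .$$
The flow $\exp(\beta B)$ is mixing on $Y$, by the Howe–Moore theorem. Therefore
$$\tau^4\|\Omega(\psi_\varepsilon^2)\|_2^2\to4\|F_+\|_2^2\|F_-\|_2^2 .$$

Complex conjugation is an automorphism of $\mathfrak g$ which fixes $A$, negates $W$, and preserves the spherical function. Hence $\|F_+\|_2=\|F_-\|_2$. By (3.1), $\tau^2\langle P_+\psi_\varepsilon,P_-\psi_\varepsilon\rangle\to0$. So (1.3) gives
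$$2\|F_\pm\|_2^2=\lim4\tau^2\|A\psi_\varepsilon\|_2^2=\lim\varepsilon^2\Phi_\mu''(\varepsilon)=2\Gamma(m)w(\mu).\qquad∎$$

## 4. Passage to a tube domain

In Sections 4–6 we assume that $d\in\{2,6\}$, and we prove the following.

**Theorem 4.1.** *There is a constant $C$, depending only on $G$, such that for every co-compact lattice and every nonconstant Maaß form $\psi$,*
$$\limsup_{\varepsilon\to0}\frac{\|\psi_\varepsilon\|_4}{\|\psi_\varepsilon\|_2}\le C .$$

For $h\in H$ put $|h|=A\cdot hA$. This is the hyperbolic cosine of the rapidity of $h$.

**Lemma 4.2.** *If $b\in L^2(Y)$ is $M$-invariant, then*
$$|\langle\varrho(h)b,b\rangle|\le\Big|\int b\,\Big|^2+C|h|^{-d/5}\|b\|_2^2 ,$$
*with $C$ depending only on $G$.*

*Proof.* By Kostant [Kos69], a nonconstant positive definite spherical function of $G$ has $|\operatorname{Im}\lambda|\le\frac p2+1$. It is therefore $O(e^{-dt})$ at $\exp(tA)$, uniformly in $\lambda$.

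Let $\varrho_0$ be the orthogonal complement of the constants. Then $\varrho_0\otimes\bar\varrho_0$ has no invariant vector. If $(e_j)$ is an orthonormal basis of a finite-dimensional $K$-stable subspace, the vector $\sum e_j\otimes\bar e_j$ is $K$-fixed. Its matrix coefficient is $\sum_{j,k}|\langle\varrho_0(g)e_j,e_k\rangle|^2$. So a product of two $K$-finite coefficients of $\varrho_0$ is $O(e^{-dt})$.

On $H$ this bound reads $O(|h|^{-d/2})$, which lies in $L^{2+\delta}(H)$ for every $\delta>0$. By [CHH88, Th. 1 and 2], the restriction of $\varrho_0\otimes\bar\varrho_0$ to $H$ is tempered, and the coefficient of an $M$-fixed unit vector is bounded by Harish-Chandra's function of $H$. That function is $O(|h|^{-d/2}\log2|h|)$. Apply this to $b_0\otimes\bar b_0$, where $b_0=b-\int b$. ∎

*The limit.* Let $\square$ be the wave operator of $\mathfrak q$, regarded as a left invariant operator on $\mathcal P$.

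**Proposition 4.3.** *Suppose Theorem 4.1 fails. Then there are $\kappa\ge2d$ and a finite measure on a compact subset of $C^\infty(\mathcal P)$, with integral denoted by $\mathbb E$, such that:*

(i) *almost every $f$ satisfies (1.7) and $\square f=0$;*

(ii) *$\mathbb E|f(\mathbf 1)|^4=1$, and left translation of all four arguments by $(X,h,r)$ multiplies $\mathbb E\,f(\mathbf p_1)f(\mathbf p_2)\overline{f(\mathbf p_3)f(\mathbf p_4)}$ by $r^{-\kappa}$;*

(iii) *if $b(f)=\int_M\sum_ja_jf(k\mathbf p_j)\overline{f(k\mathbf p_j')}\,dk$ is a finite combination, then*
$$|\mathbb E\,b(f(h\,\cdot))\overline{b(f)}|\le C|h|^{-d/5}\,\mathbb E|b(f)|^2 .$$

*Proof.* For each $n$ choose $\Gamma$ and $\psi$ with $\limsup\|\psi_\varepsilon\|_4^4/\|\psi_\varepsilon\|_2^4>n^3$. Put $\mathcal M(\varepsilon)=\|\psi_\varepsilon\|_4^4$ and
$$\kappa_n=\limsup_{\varepsilon\to0}\frac{\log\mathcal M(\varepsilon)}{\log(1/\varepsilon)} .$$
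By (1.3) and Lemma 1.1, $\kappa_n\in[2d,4N]$. We may assume $\kappa_n\to\kappa$.

Choose $t_n<1/n$ so small that $t_n^2(\rho^2+\mu^2)<1/n$ and that (1.3) holds up to a factor $2$ on $(0,\sqrt{t_n})$. Let $\sigma_n=1/n$ if $\kappa_n=2d$, and let $\sigma_n=\min(\frac1n,\frac12(\kappa_n-2d))$ otherwise. For $\varepsilon_n<t_n^2$ set
$$\varpi(\varepsilon)=\varepsilon^{\kappa_n}\min\Big(\frac\varepsilon{\varepsilon_n},\frac{\varepsilon_n}\varepsilon\Big)^{\sigma_n},\qquad Z=\int_0^{t_n}\varpi\,\mathcal M\,\frac{d\varepsilon}\varepsilon .$$
Then $Z<\infty$, and monotonicity gives $Z\gg\varepsilon_n^{\kappa_n}\mathcal M(\varepsilon_n)$. We claim that $\varepsilon_n$ can be chosen so that
$$\int_0^{t_n}\varpi\,\|\psi_\varepsilon\|_2^4\frac{d\varepsilon}\varepsilon+\int_{t_n^2}^{\sqrt{t_n}}\varpi\,\mathcal M\,\frac{d\varepsilon}\varepsilon\ll\frac Zn .\tag{4.1}$$
The second integral is $O_n(\varepsilon_n^{\sigma_n})$. If $\kappa_n>2d$, so is the first, and there are arbitrarily small $\varepsilon_n$ with $\varepsilon_n^{\kappa_n}\mathcal M(\varepsilon_n)\ge\varepsilon_n^{\sigma_n/2}$. If $\kappa_n=2d$, the first integral is $O(nw(\mu)^2)$, and there are arbitrarily small $\varepsilon_n$ with $\varepsilon_n^{2d}\mathcal M(\varepsilon_n)\gg n^3w(\mu)^2$. This proves the claim.

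Let $\nu_n=Z^{-1}\varpi\,dg\,d\varepsilon/\varepsilon$ on $Y\times(0,t_n)$. For fixed $r$ we have $\varpi(\varepsilon/r)/\varpi(\varepsilon)\to r^{-\kappa}$ uniformly in $\varepsilon$. By (4.1), moving the endpoint $t_n$ by a fixed factor has a negligible effect.

Let $(Q_j)$ be a compact exhaustion of $\mathcal P$. By Lemma 1.1 there are $C_j$ and $n_j\uparrow\infty$ such that
$$\int\|f_{g,\varepsilon}\|^4_{C^j(Q_j)}\,d\nu_n\le C_j\qquad(n\ge n_j).$$
Put $N_n(f)^4=\sum_{n_j\le n}2^{-j}C_j^{-1}\|f\|^4_{C^j(Q_j)}$. Push the measure $N_n(f_{g,\varepsilon})^4\nu_n$ forward under $(g,\varepsilon)\mapsto f_{g,\varepsilon}/N_n(f_{g,\varepsilon})$. The image has mass at most $1$. It is carried by functions with $\|f\|^4_{C^j(Q_j)}\le2^jC_j$ whenever $n_j\le n$.

By Arzelà–Ascoli and a diagonal argument, a subsequence converges weakly. Along it,
$$\int\mathcal F(f_{g,\varepsilon})\,d\nu_n\to\mathbb E\,\mathcal F(f)$$
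for every functional $\mathcal F$ which is continuous on some $C^j(Q_j)$ and positively homogeneous of degree four.

For (i), take $\mathcal F$ to be the fourth power of the modulus of an equation at a point. Use (1.6), and note that $(r\varepsilon)^2\Omega$ converges to $\square$.

For (ii), let $\mathbf p_0=(X,h,r)$ and $g'=g\exp(\delta_\varepsilon X)h$. By the convergence of the brackets,
$$f_{g,\varepsilon}(\mathbf p_0\mathbf p)=f_{g',r\varepsilon}(\mathbf p'),$$
where $\mathbf p'$ is independent of $g$ and tends to $\mathbf p$ as $\varepsilon\to0$. The $C^1$ bounds allow us to replace $\mathbf p'$ by $\mathbf p$. Now change variables in $\nu_n$.

For (iii), note that $f_{g,\varepsilon}(h\mathbf p)=f_{gh,\varepsilon}(\mathbf p)$. So $g\mapsto b(f_{g,\varepsilon})$ is $M$-invariant, and its mean is $O(\|\psi_\varepsilon\|_2^2)$. Apply Lemma 4.2, integrate in $\varepsilon$, and use (4.1). ∎

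From now on we fix such a measure, and we shall derive a contradiction. Norms now refer to $\mathbb E$.

*Representations.* Let $\mathcal B$ be the closed span of the $f(\mathbf p)$ in $L^4$. Let $\mathcal H^+$ and $\mathcal H^-$ be the closed spans in $L^2$ of the products $vv'$ and $v\bar v'$ respectively, with $v,v'\in\mathcal B$. By (ii), the formula
$$U(\mathbf p_0)f(\mathbf p)=r^{\kappa/4}f(\mathbf p_0\mathbf p),\qquad\mathbf p_0=(X,h,r),$$
defines an isometric representation of $\mathcal P$ on $\mathcal B$. It induces unitary representations on $\mathcal H^\pm$ that are compatible with products. The vectors $f(\mathbf p)$ are smooth. By (iii),
$$|\langle U(h)b,b\rangle|\le C|h|^{-d/5}\|b\|_2^2\qquad\text{for $M$-fixed }b\in\mathcal H^- .\tag{4.2}$$

For $x\in\mathfrak q$ and $y=r\,hA\in\mathfrak q^+$, write $f(x+iy)=f(x,h,r)$. By (i), this is a holomorphic solution of the wave equation on the tube $\mathfrak q+i\mathfrak q^+$. Moreover,
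$$\|f(x+iy)\|_4^4=(y\cdot y)^{-\kappa/2},\qquad dU(X+iIX)f(x+iy)=0\quad(X\in\mathfrak o).\tag{4.3}$$
The second identity holds at $iA$ by (1.7). It holds everywhere because $\mathfrak q$, $H$ and $\mathbb R^+$ normalize the space of the $X+iIX$.

By (4.3), $f(z)$ is the Fourier–Laplace transform, with kernel $e^{i\xi\cdot z}$, of a $\mathcal B$-valued tempered distribution supported in $\overline{\mathfrak q^+}$. This distribution is annihilated by $\xi\cdot\xi$. Away from $0$ it is therefore a distribution $\varphi\mapsto f[\varphi]$ on $\mathcal C$. We have
$$U(x)f[\varphi]=f[e^{ix\cdot\xi}\varphi],\qquad U(h,r)f[\varphi]=r^{\kappa/4}f[\varphi(rh^{-1}\cdot)].\tag{4.4}$$
By scaling, the frequencies $|\xi|\le1/R$ contribute $O(R^{-\kappa/4})$ to $f(z)$. So $f(z)$ and its $z$-derivatives are limits of vectors $f[\varphi]$.

Let $(X_j)$ be an orthonormal basis of $\mathfrak o$. For an $\mathfrak o_{\mathbb C}$-valued test function $\varphi=\sum\varphi_jX_j$, put
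$$Df[\varphi]=\sum_jdU(X_j)f[\varphi_j].$$

## 5. Four-point functions

*Caps.* For $R\ge2$, choose a smooth partition of unity $(\chi_j)$ on the sphere $S^d$ of directions of $\mathcal C$. We take it adapted to $O(R^d)$ caps of radius $1/R$ with bounded overlap, and with $\chi_j\ge0$ and $\int\chi_j\asymp R^{-d}$. Let $W_j$ be the centers of the caps, and let $\vartheta_{jk}$ be the angle between $W_j$ and $W_k$.

**Lemma 5.1.** *Fix $\varphi,\varphi'\in C_c^\infty(\mathcal C)$. Then*
$$\|f[\varphi\chi_j]\,f[\varphi'\chi_k]\|_2^2\ll R^{-\kappa}(1+R\vartheta_{jk})^{-2d/5}.$$
*If instead $\varphi(\xi),\varphi'(\xi)\in V_\xi\otimes\mathbb C$, the same bound holds for $Df$ in place of $f$, with an additional factor $R^{-4}$.*

*Proof.* Let $h_j=\exp(\log R\;B_{W_j})$. The map $Rh_j^{-1}$ fixes $A+W_j$ and expands the $j$-th cap to unit size. By (4.4),
$$f[\varphi\chi_j]=R^{-\kappa/4}U(h_j,R)f[\tilde\varphi_j],$$
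where the $\tilde\varphi_j$ lie in a bounded subset of $C_c^\infty(\mathcal C)$.

The element $(h_j,R)$ acts on $\mathfrak o$ by $R$ on $V_{A+W_j}$ and by $1$ on its orthogonal complement. On the cap, a section of $V_\xi$ has component $O(1/R)$ in that complement, and the same holds for its rescaled derivatives. In the second case we therefore have
$$Df[\varphi\chi_j]=R^{-1-\kappa/4}U(h_j,R)Df[\tilde\varphi_j],$$
again with $\tilde\varphi_j$ in a bounded set.

Each $f[\tilde\varphi_j]$ is an integral of $f(x+iA)$ against a function in a bounded subset of the Schwartz space. Put
$$b=\int_{\mathfrak q}\Big(|f(x+iA)|^2+\sum_l|dU(X_l)f(x+iA)|^2\Big)\frac{dx}{(1+|x|)^{q+2}}\in\mathcal H^- .$$
This vector is $M$-fixed. By Cauchy–Schwarz, both $|U(\mathbf p)f[\tilde\varphi_j]|^2$ and $|U(\mathbf p)Df[\tilde\varphi_j]|^2$ are pointwise at most $C\,U(\mathbf p)b$.

It remains to bound $\langle U(h_k^{-1}h_j)b,b\rangle$. Since $|h_k^{-1}h_j|\asymp1+R^2\vartheta_{jk}^2$, the lemma follows from (4.2). ∎

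**Lemma 5.2.** (i) *If $\varphi(\xi)\in V_\xi\otimes\mathbb C$ for all $\xi$, then $Df[\varphi]=0$.*

(ii) *On the closed span of the products $f(z)f(z')$, the spectral measure of $U|_{\mathfrak q}$ is carried by the open cone $\mathfrak q^+$.*

*Proof.* (i) Put $v_j=Df[\varphi\chi_j]$. The $\mathfrak q$-spectrum of $v_jv_k$ lies in the sum of the two supports.

Suppose $\xi_1+\xi_2=\xi_1'+\xi_2'$, with $\xi_1$ and $\xi_1'$ in the same cap. Then $\xi_2\cdot\xi_2'=\xi_1\cdot\xi_1'=O(R^{-2})$, so the directions of $\xi_2$ and $\xi_2'$ differ by $O(1/R)$. Each point therefore lies in $O(R^d)$ of the sumsets. The spectral theorem and Lemma 5.1 give
$$\|Df[\varphi]\|_4^4\ll R^d\sum_{j,k}\|v_jv_k\|_2^2\ll R^{3d-\frac{2d}5-\kappa-4}\le R^{\frac{3d}5-4}.$$
Since $d\le6$, this tends to $0$ as $R\to\infty$.

(ii) The spectrum of $f[\varphi\chi_j]f[\varphi'\chi_k]$ meets $\partial\mathfrak q^+$ only if the two caps meet, and then only over those caps. So the projection of $f[\varphi]f[\varphi']$ to $\partial\mathfrak q^+$ has squared norm $O(R^{d-\kappa})$. This also tends to $0$. ∎

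*The amplitude.* By the kernel theorem, the products $f[\varphi]f[\varphi']$ and $f[\varphi]\overline{f[\bar\varphi']}$ extend to distributions $f^\pm[\Theta]\in\mathcal H^\pm$ on $\mathcal C^2$. A single distribution $\Lambda$ on $\mathcal C^4$ gives both inner products:
$$\langle f^+[\Theta],f^+[\Theta']\rangle=\Lambda\big(\Theta(\xi_1,\xi_2)\overline{\Theta'(\xi_3,\xi_4)}\big),$$
$$\langle f^-[\Theta],f^-[\Theta']\rangle=\Lambda\big(\Theta(\xi_1,\xi_3)\overline{\Theta'(\xi_4,\xi_2)}\big).$$

Put $P=\xi_1+\xi_2$, $s=P\cdot P$ and $u=2\,\xi_1\cdot\xi_3/s$. By translation invariance, $\Lambda$ is annihilated by the components of $\xi_1+\xi_2-\xi_3-\xi_4$. Where $s>0$ this map is a submersion. Its zero set is fibered over $P\in\mathfrak q^+$ with fiber $S_P\times S_P$, where $S_P\cong S^d$ is the set of pairs in $\mathcal C$ with sum $P$. On the fiber, $u=\sin^2(\vartheta/2)$, where $\vartheta$ is the angle between the two points.

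The group $H\times\mathbb R^+$ is transitive on $\mathfrak q^+$. So on the set $s>0$, (4.4) gives
$$\Lambda=s^{-\gamma}\mathcal A(u)\,\delta(\xi_1+\xi_2-\xi_3-\xi_4)\prod_jd\xi_j,\qquad\gamma=\tfrac12(3d-2-\kappa).\tag{5.1}$$
Here $d\xi$ is the invariant measure on $\mathcal C$, which is homogeneous of degree $d$, and $\mathcal A$ is a zonal distribution on $S^d$. The symmetry $\xi_3\leftrightarrow\xi_4$ gives $\mathcal A(u)=\mathcal A(1-u)$.

Let $\mathcal A_\ell$ be the eigenvalue of $\mathcal A$ on the spherical harmonics of degree $\ell$, and let $D_\ell$ be their dimension. For $\Theta$ supported in $s>0$,
$$\|f^+[\Theta]\|_2^2=c\int_{\mathfrak q^+}s^{d-2-\gamma}\sum_\ell\mathcal A_\ell\|\Theta_{P,\ell}\|^2\,dP ,\tag{5.2}$$
where $c>0$ and $\Theta_{P,\ell}$ is the degree $\ell$ component of $\Theta|_{S_P}$. In particular $\mathcal A_\ell\ge0$.

We shall also use the following observation. Let $\mathcal R$ be a polynomial and $\chi\in C_c^\infty(\mathfrak q^+)$. Applying the spectral multiplier $\chi$ to
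$$\mathcal R(-i\partial_z,-i\partial_{z'})f(z)f(z')\big|_{z'=z}\tag{5.3}$$
gives $f^+[\chi(P)\mathcal R(\xi_1,\xi_2)e^{iP\cdot z}]$. By Lemma 5.2(ii), the vector (5.3) vanishes if all of these do.

**Lemma 5.3.** *One has $\mathcal A_0>0$ and $\sum_{\ell\le L}\mathcal A_\ell D_\ell\ll L^{3d/5}$.*

*Proof.* If $\mathcal A_0=0$, the observation with $\mathcal R=1$ gives $f(z)^2=0$. This contradicts (4.3).

For the bound, take $\Theta=\varphi\chi_j\otimes\varphi\chi_k$, where $\varphi\ge0$ is a fixed nonzero function of $A\cdot\xi$ and $\vartheta_{jk}\ge1$. The integral of $\Theta$ is $\asymp R^{-2d}$, and $P$ ranges over a set of measure $O(R^{-d})$. By Cauchy–Schwarz,
$$\int\Big(\int_{S_P}\Theta\Big)^2dP\gg R^{-3d}.$$
The function $\Theta|_{S_P}$ is nonnegative, and its support has diameter $O(1/R)$. The addition theorem therefore gives $\|\Theta_{P,\ell}\|^2\gg D_\ell(\int_{S_P}\Theta)^2$ for $\ell\le cR$, if $c$ is small. Now (5.2) and Lemma 5.1 yield
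$$\sum_{\ell\le cR}\mathcal A_\ell D_\ell\ll R^{3d-\kappa-2d/5}\le R^{3d/5}.\qquad∎$$

*The second positivity.* Fix $\xi\in\mathfrak q$ with $\xi\cdot\xi<0$. Let $\mathbb H$ be the set of pairs $a=(\xi_1,\xi_3)\in\mathcal C^2$ with $\xi_1-\xi_3=\xi$. The map $a\mapsto\xi_1+\xi_3$ identifies $\mathbb H$ with a sheet of a hyperboloid in $\xi^\perp$. So $\mathbb H$ is real hyperbolic $d$-space. If $a'=(\xi_4,\xi_2)\in\mathbb H$ has distance $\beta$ from $a$, then
$$s=-(\xi\cdot\xi)\cosh^2(\beta/2),\qquad u=\cosh^{-2}(\beta/2).$$

In the coordinates $(\xi,a,a')$, the distribution (5.1) is $u^\gamma\mathcal A(u)\,da\,da'$ times a smooth positive density in $\xi$. The inequality $\|f^-[\Theta]\|_2^2\ge0$ can therefore be localized to a single $\xi$. It shows that
$$u^\gamma\mathcal A(u)\ \text{ is a positive definite distribution kernel on }\mathbb H.\tag{5.4}$$
The action of $\mathfrak o$ gives more.

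**Proposition 5.4.** *There is a smooth kernel $\mathcal G$ on $\mathbb H$, with $|\mathcal G|=u^{p/4}$ and $\mathcal G(a,a)=1$, such that $u^\gamma\mathcal A(u)/\mathcal G$ is positive definite. If $d=6$, one can take $\mathcal G=u^{p/4}=u^2$.*

*Proof.* For $a=(\xi_1,\xi_3)$, the subspaces $V_{\xi_1}$ and $V_{\xi_3}$ are complementary and $\omega_\xi$-orthogonal. Let $I_a$ equal $I$ on $V_{\xi_3}$ and $-I$ on $V_{\xi_1}$. By (1.5), the form $-\omega_\xi(X,I_aX)$ is positive definite.

Let $\sigma_\xi$ be the Schrödinger representation of $\mathcal N$ with central character $e^{i\xi\cdot x}$. The space $\mathcal L_a=\{X+iI_aX\}$ annihilates a unit Gaussian vector $\mathbf v_a$, unique up to a phase [Fo89, Ch. 1 and 4]. Choose $\mathbf v_a$ smoothly in $a$, and locally smoothly in $\xi$. Put
$$\mathcal G_X(a,a')=\langle\sigma_\xi(\exp X)\mathbf v_a,\mathbf v_{a'}\rangle,\qquad\mathcal G=\mathcal G_0 .$$

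To compute $|\mathcal G|$, we may assume $a=(A+W,A-W)$. Then $-\omega_\xi(X,I_aX)=2(X,X)$. A boost in $\xi^\perp$ of rapidity $\beta$ acts on $\mathfrak o$ symmetrically, with eigenvalues $e^{\pm\beta/2}$, each of multiplicity $p$. The Gaussian integral gives
$$|\mathcal G|=\cosh^{-p/2}(\beta/2)=u^{p/4}.$$

If $d=6$, the simply connected group $\mathrm{Spin}(6,1)$ fixing $\xi$ acts on the space of $\sigma_\xi$ by the Weil representation. The isotropy group $\mathrm{Spin}(6)$ of $a$ has no nontrivial characters, so $\mathbf v_a$ can be chosen equivariantly. Then $\mathcal G$ is Hermitian and depends only on the distance. It is therefore real, and positive by continuity.

Define $\Lambda_X$ by $\langle U(\exp X)f^-[\Theta],f^-[\Theta']\rangle$. By Leibniz' rule, (4.3) and Lemma 5.2(i), the distribution $f^-$ is annihilated by every smooth section of $\mathcal L_a$.

Since $\mathcal L_a$ and $\mathcal L_{a'}$ are both positive, $\mathfrak o_{\mathbb C}=\mathcal L_a\oplus\overline{\mathcal L_{a'}}$. Write $X=Z+\bar Z'$ accordingly, with smooth dependence on $(\xi,a,a')$. Differentiate $\Lambda_{tX}$. The term $Z$ kills the first vector. The term $\bar Z'$, once commuted past $U(\exp tX)$, kills the second. Only the commutator remains:
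$$\frac d{dt}\Lambda_{tX}=it\,\omega_\xi(X,\bar Z')\,\Lambda_{tX}.$$
The function $\mathcal G_{tX}$ satisfies the same equation. Hence $\Lambda_X=\Lambda\,\mathcal G_X/\mathcal G$.

Choose $a_0\in\mathbb H$, depending smoothly on $\xi$. With a suitable normalization of $dX$, the operator
$$\int_{\mathfrak o}\overline{\mathcal G_X(a_0,a_0)}\,\sigma_\xi(\exp X)\,dX$$
is the orthogonal projection onto $\mathbb C\mathbf v_{a_0}$. By the Stone–von Neumann theorem, the same integral formed with $U$, fiberwise over $\xi$, is also an orthogonal projection. Its positivity says that
$$u^\gamma\mathcal A(u)\,\frac{\mathcal G(a,a_0)\mathcal G(a_0,a')}{\mathcal G(a,a')}$$
is positive definite. The nowhere vanishing factor $\mathcal G(a,a_0)$ can be absorbed into the test function. ∎

## 6. The $L^4$ estimate

**Lemma 6.1.** *One has $\kappa=2d$, and $\mathcal A$ is a positive constant.*

*Proof.* Put $\eta=\frac12(\kappa-2d)\ge0$. Then $\gamma=-\eta$ if $d=2$, and $\gamma-2=-\eta$ if $d=6$. By (5.4) in the first case and Proposition 5.4 in the second, $u^{-\eta}\mathcal A(u)$ is a positive definite radial distribution on $\mathbb H$.

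By the spherical Bochner–Schwartz theorem [Ba75], it is the integral of the positive definite spherical functions of $\mathbb H$ against a positive measure $\mathsf m$ of polynomial growth. We parametrize these functions by $\nu\in[0,\infty)\cup i(0,\rho_0]$, where $\rho_0=\frac12(d-1)$.

Let $k=\frac{3d}2-1+\eta>2\rho_0$. Let $\Delta$ be the Laplacian of $\mathbb H$, and put
$$F=-\Delta u^k=k\,u^k\big[(d+\eta)u-(\tfrac d2+\eta)\big].$$
In the upper half-space model, $u=4t/(|x|^2+(1+t)^2)$. Integrating $u^k$ against $t^{\rho_0+i\nu}$ gives a beta integral, and so
$$\widehat F(\nu)=c\,(\rho_0^2+\nu^2)\,\Gamma(k-\rho_0+i\nu)\Gamma(k-\rho_0-i\nu),\qquad c>0 .$$
This is positive except at $\nu=i\rho_0$, which corresponds to the constant function.

Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put $F_R=(1-\chi(R^2u))F$. Since $k>2\rho_0$, we have $\Delta^jF_R\to\Delta^jF$ in $L^1(\mathbb H)$ for all $j$. Therefore
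$$\langle u^{-\eta}\mathcal A,F_R\rangle_{\mathbb H}\to\int\widehat F\,d\mathsf m .$$

The radial measures of $\mathbb H$ and $S^d$ are proportional to $u^{-d}(1-u)^{d/2-1}du$ and $(u(1-u))^{d/2-1}du$ respectively. Their ratio is $u^{1-3d/2}=u^{\eta-k}$. So the same pairing is a fixed positive multiple of
$$\big\langle\mathcal A,\ (1-\chi(R^2u))\,[(d+\eta)u-(\tfrac d2+\eta)]\big\rangle_{S^d}.$$
The term containing $\chi(R^2u)$ is a bump function of radius $1/R$ on $S^d$. By Lemma 5.3 it contributes
$$\ll R^{-d}\sum_\ell\mathcal A_\ell D_\ell(1+\ell/R)^{-2d}\ll R^{-2d/5}\to0 .$$

The symmetry $u\leftrightarrow1-u$ gives $\langle\mathcal A,u\rangle=\frac12\langle\mathcal A,1\rangle$. We arrive at
$$\int\widehat F\,d\mathsf m=-c'\,\eta\,\mathcal A_0,\qquad c'>0 .$$
The left side is nonnegative and $\mathcal A_0>0$. Hence $\eta=0$, and $\mathsf m$ is concentrated at $i\rho_0$. So $\mathcal A$ is constant on $u>0$, and by symmetry on all of $S^d$. ∎

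*Proof of Theorem 4.1 for $\mathrm{Sp}(l,1)$.* Here $\gamma=0$. By Lemma 6.1 and Proposition 5.4, $1/\mathcal G$ is a continuous positive definite kernel equal to $1$ on the diagonal. Such a kernel is bounded by $1$. But $|1/\mathcal G|=\cosh^{p/2}(\beta/2)$ is unbounded, a contradiction. ∎

*Proof of Theorem 4.1 for $F_{4(-20)}$.* Now $\dim\mathfrak q=8$, $\kappa=12$, and $\mathcal A_\ell=0$ for $\ell>0$. We first determine the individual functions $f$ on the tube.

Let $n\in\mathcal C$. On $S_P$ write $\xi_{1,2}=\frac12(P\pm\zeta)$, where $\zeta\cdot P=0$ and $\zeta\cdot\zeta=-s$. The mean of $(n\cdot\zeta)^2$ over $S_P$ is $\frac17(n\cdot P)^2$. So the polynomial
$$(n\cdot\xi_1)(n\cdot\xi_2)-\tfrac3{14}(n\cdot P)^2$$
has mean zero on every $S_P$. By (5.2) and the observation about (5.3), we get $(\partial_nf)^2=\frac3{14}\partial_n^2(f^2)$. Equivalently, almost surely,
$$4(\partial_nf)^2=3f\,\partial_n^2f\qquad\text{for all }z\text{ and all }n\in\mathcal C .$$

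Suppose that $f\not\equiv0$ on the tube. A local branch $F$ of $f^{-1/3}$ then satisfies $\partial_n^2F=0$ for all null $n$. So its Hessian is a scalar multiple of the metric, and differentiating once more shows that the scalar is constant. Thus
$$F=c\,z\cdot z+b\cdot z+a .$$
By continuation, $fF^3=1$ on the tube, so $F$ has no zeros there. The equation $\square f=0$ becomes $4\,\partial F\cdot\partial F=F\,\square F$.

Put $\Psi=f^2$. At $z=iA$ define
$$\mathcal Q=18\,\partial\Psi\cdot\overline{\partial\Psi}-36\operatorname{Re}(\Psi\,\overline{\square\Psi})+12\operatorname{Im}\big((A\cdot\partial\Psi)\,\overline{\square\Psi}\big)+|\square\Psi|^2 .$$
We claim that $\mathcal Q\ge0$ almost surely. This is trivial if $f\equiv0$.

If $c=0$, then $b\cdot b=0$. Since $F$ has no zeros, the real and imaginary parts of $b$ are linearly dependent. So $b\cdot\bar b=0$ and $\square\Psi=0$, which gives $\mathcal Q=0$.

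If $c\ne0$, the wave equation forces $F=c\,Z\cdot Z$ with $Z=z+z_0$. Whenever $y\cdot y\le0$, the function $x\mapsto(x+iy)\cdot(x+iy)$ has a real zero. So $\operatorname{Im}z_0+\mathfrak q^+$ consists of timelike vectors, and hence $\operatorname{Im}z_0\in\overline{\mathfrak q^+}$. From $\Psi=c^{-6}(Z\cdot Z)^{-6}$ we get
$$Z\,\square\Psi=-6\,\partial\Psi,\qquad(Z\cdot Z)\,\square\Psi=72\,\Psi .$$
Substituting these identities gives
$$\mathcal Q=|\square\Psi|^2\,(\operatorname{Im}Z-A)\cdot(\operatorname{Im}Z-A)=|\square\Psi|^2\,\operatorname{Im}z_0\cdot\operatorname{Im}z_0\ge0 .$$
This proves the claim.

On the other hand, $\mathbb E\,\Psi(z)\overline{\Psi(z')}=\int e^{iP\cdot(z-\bar z')}\,d\mathsf n(P)$ for a positive measure $\mathsf n$. By (4.3),
$$\int e^{-2P\cdot y}\,d\mathsf n=(y\cdot y)^{-6}.$$
Differentiating at $y=A$, we find that $s$, $(A\cdot P)s$ and $s^2$ have integrals $18$, $7\cdot18$ and $28\cdot18$ against $e^{-2P\cdot A}d\mathsf n$. Hence
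$$\mathbb E\,\mathcal Q=\int\big(54s-12(A\cdot P)s+s^2\big)e^{-2P\cdot A}\,d\mathsf n=18\,(54-84+28)=-36 .$$
This contradicts $\mathcal Q\ge0$, and Theorem 4.1 is proved. ∎

## 7. Triple products

**Theorem 7.1.** *Let $G$ be a simple Lie group of real rank one with $q>0$, and let $\Gamma$ be a co-compact lattice, with $\Gamma\backslash G$ given volume one. Let $\psi$ be a nonconstant Maaß form of norm one with parameter $\mu$, and write $\psi^2=\sum c_i\psi_i$.*

(i) *If $G$ is locally isomorphic to $\mathrm{SU}(m,1)$, $m\ge2$, then as $T\to\infty$,*
$$\sum_{|\lambda_i|\le T}|c_i|^2e^{\frac\pi2|\lambda_i|}\sim16\pi\,(m-2)!\;w(\mu)^2\Big(\frac T2\Big)^{m-1}.$$

(ii) *If $G$ is locally isomorphic to $\mathrm{Sp}(l,1)$, $l\ge2$, or to $F_{4(-20)}$, there is a constant $C$, depending only on $G$, such that for all $T\ge T_0(\psi)$,*
$$C^{-1}w(\mu)^2\,T^{\frac p2+2q-2}\le\sum_{|\lambda_i|\le T}|c_i|^2e^{\frac\pi2|\lambda_i|}\le C\,w(\mu)^2\,T^{\frac p2+2q-2}.$$

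*Proof.* Only finitely many $\lambda_i$ lie outside $[1,\infty)$. They contribute $O(|\log\varepsilon|)$ or $O(\varepsilon^{-d})$ to the sums below, so we discard them. By Stirling's formula,
$$w(\lambda)\sim\frac1{2\pi}\Big(\frac\lambda2\Big)^{1-\rho}e^{\frac\pi2\lambda}.\tag{7.1}$$

(i) Put
$$N(T)=\sum_{\lambda_i\le T}|c_i|^2(\lambda_i^2+\rho^2)^2w(\lambda_i),\qquad S_n=\int E_n\,dN .$$
Let $x=\cos^22\varepsilon$, so that $1-x\sim4\varepsilon^2$. Apply the expansion (1.1) to $\Omega(\psi^2)$, and use (1.2) and Theorem 3.1. This gives
$$\sum_nb_nS_nx^n\sim64\,\Gamma(m)^2w(\mu)^2(1-x)^{-2}.$$
The sequence $S_n$ is increasing and $b_n\sim\Gamma(m)/n$. So the Hardy–Littlewood Tauberian theorem gives $S_n\sim64\,\Gamma(m)w(\mu)^2n^2$.

By (1.4), $N(T)\ll T^4$. This bound, (1.4) and the limit $E_n(t\sqrt n)\to e^{-t^2/4}$ allow us to replace $E_n(\lambda)$ by $e^{-\lambda^2/4n}$. Karamata's theorem then gives
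$$N(T)\sim2\,\Gamma(m)w(\mu)^2T^4 .$$
Partial summation with (7.1) and $\rho=m$ yields (i).

(ii) Put $N(T)=\sum_{\lambda_i\le T}|c_i|^2w(\lambda_i)$. By (1.2) and (1.4),
$$\varepsilon^{-d}\,\mathbf 1_{\lambda\le1/\varepsilon}\ll\frac{\Phi_\lambda(\varepsilon)}{w(\lambda)}\ll\varepsilon^{-d}(1+\varepsilon\lambda)^{-2d}.$$
Theorem 4.1, the inequality $\|\psi_\varepsilon\|_4\ge\|\psi_\varepsilon\|_2$ and (1.3) give $\|\psi_\varepsilon\|_4^4\asymp w(\mu)^2\varepsilon^{-2d}$ for small $\varepsilon$, with constants depending only on $G$. By (1.1), for large $T$,
$$N(T)\ll w(\mu)^2T^d,\qquad\int\Big(1+\frac\lambda T\Big)^{-2d}dN(\lambda)\gg w(\mu)^2T^d .$$

By the first bound, the range $\lambda>RT$ contributes $O(R^{-d}w(\mu)^2T^d)$ to the integral. Taking $R$ large gives $N(T)\asymp w(\mu)^2T^d$. For a large constant $R'$, the difference $N(T)-N(T/R')$ has the same order. Now use (7.1) and $d+\rho-1=\frac p2+2q-2$. ∎

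**Remark 7.2.** (a) Keeping a single term gives $|c_i|\ll\lambda_i^{p/4+q-1}e^{-\pi\lambda_i/4}$. The lower bound shows that the rate $\pi/4$ cannot be increased, for any lattice and any nonconstant $\psi$.

(b) For $q>1$, the upper bound in Theorem 7.1(ii) holds for a product $\psi\psi'$ of two such Maaß forms, with $w(\mu)w(\mu')$ in place of $w(\mu)^2$. Indeed, $\|\psi_\varepsilon\psi'_\varepsilon\|_2\le\|\psi_\varepsilon\|_4\|\psi'_\varepsilon\|_4$.

(c) For $q>1$, the failure of [KrSt04, Th. 7.6(ii)] can be checked without Sections 4–6. Inserted in (1.1), a bound $S(T)\ll T^{2q-1}$ would give $\|\psi_\varepsilon\|_4^4=o(\varepsilon^{-2d})$, because $p>2$. This is impossible, since $\|\psi_\varepsilon\|_4\ge\|\psi_\varepsilon\|_2$.
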